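\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}

\title[Singular multiplicative SDEs via a Krylov estimate]
{Weak existence for singular multiplicative SDEs via a Krylov estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechtold and Hofmanov\'a showed that an It\^o equation with diffusion
coefficient in $L^p$ has a weak solution once the argument of the coefficient
is shifted by a typical path of a sufficiently rough fractional Brownian
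motion. We give a short, self-contained proof. It consists of a Krylov
estimate, obtained from second moments in Fourier variables, and one
approximation by Riemann sums. The proof also widens the range of parameters,
gives an exceptional set independent of the coefficient, and shows that the
stochastic integral is an ordinary It\^o integral.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be an $n$-dimensional Brownian motion and
$\sigma:\R^d\to\mathbb{M}^{d\times n}$. Weak solutions of
\[
dX_t=\sigma(X_t)\,dB_t,\qquad X_0=x_0\in\R^d,
\]
are usually found by smoothing $\sigma$ and extracting a limit. For bounded
continuous $\sigma$ this goes back to Skorokhod \cite{Sko65}. Krylov
\cite[Chapter 2]{Kry80} replaced continuity by uniform ellipticity. The latter
bounds $\E\int_0^Tf(X_t)\,dt$ by a Lebesgue norm of $f$, so that one may
exchange $\sigma$ for a smooth function at a small cost.

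An irregular additive perturbation is another source of regularity. For
singular drifts this was developed in \cite{CG16,GG22,HP21}, and for
multiplicative fractional noise of Hurst parameter above $1/2$ in \cite{GH22}.
Bechtold and Hofmanov\'a \cite{BH23} treated the Brownian case
\begin{equation}\label{main}
X_t=x_0+\int_0^t\sigma(X_s-w_s)\,dB_s,
\end{equation}
where $w$ is a fixed path of a fractional Brownian motion $w^H$ defined on a
separate probability space. Their Theorem 1.1 gives, for each $\sigma\in L^p$,
a set of paths of full measure on which \eqref{main} has a weak solution,
provided that
\begin{equation}\label{old}
2\le p<\infty,\qquad d<p,\qquad
2H<\Big(1+\frac{d}{(p/2)\wedge(4/3)}\Big)^{-1}.
\end{equation}
Their proof combines two regularity theorems for averaging operators with the
sewing lemma. It extends the It\^o integral to singular integrands and then
identifies the limit by a martingale argument in which the brackets are
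sewings. This scheme has since been carried over to stochastic PDEs
\cite{BHa23} and to distribution dependent equations \cite{HLP25}.

Here we show that the path $w$ can simply take the place of ellipticity in
Krylov's argument. For almost every $w$, and for every continuous square
integrable martingale $Z$, however degenerate, we prove that
\[
\E\int_0^T|g(Z_t-w_t)|^2\,dt
\le \kappa\Big(1+\big(\E|Z_T-Z_0|^2\big)^{1/2}\Big)\norm{g}_{L^p}^2 .
\]
If $Z$ solves \eqref{main} with a smooth coefficient $g$, the left-hand side
equals $\E|Z_T-Z_0|^2$, so the inequality is also the a priori bound. It then
lets us approximate the stochastic integral by a continuous functional of the
paths, which gives both tightness and the equation for the limit. No sewing
lemma, regularity theorem for local times, or moment of order above two is
needed. The result is as follows.

\begin{theorem}\label{thm}
Let $w^H$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H$,
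defined on $(\Omega^H,\mathcal{F}^H,\mathbb{P}^H)$. Let $p\in[2,\infty)$ and
assume that
\begin{equation}\label{new}
2H<\Big(1+\frac dr\Big)^{-1},\qquad\text{where } r:=\frac p2\wedge2 .
\end{equation}
Then there is $\Gamma\in\mathcal{F}^H$ with $\mathbb{P}^H(\Gamma)=1$ such
that, for all $\omega^H\in\Gamma$, $\sigma\in L^p$, $x_0\in\R^d$ and $T>0$,
equation \eqref{main} with $w=w^H(\omega^H)$ has a weak solution on $[0,T]$.
That is, some filtered probability space carries a Brownian motion $B$ and a
continuous adapted process $X$ such that
$\E\int_0^T|\sigma(X_s-w_s)|^2\,ds<\infty$ and \eqref{main} holds almost
surely for all $t\le T$, with the usual It\^o integral.
\end{theorem}

Since \eqref{old} implies \eqref{new}, this contains
\cite[Theorem 1.1]{BH23}; see also Remark \ref{same integral}. The restriction
$d<p$ is removed, $4/3$ is replaced by $2$, and $\Gamma$ does not depend on
$\sigma$.

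\begin{example}
Take $n=d$ and $\sigma(x)=|x|^{-\gamma}1_{0<|x|\le1}\,\mathrm{Id}$ with
$0<\gamma<d/2$. Letting $p\uparrow d/\gamma$, we obtain weak solutions whenever
$2H<(1+\max\{2\gamma,d/2\})^{-1}$. For the same example, \eqref{old} requires
$\gamma<1$ in addition, and has $3d/4$ in place of $d/2$.
\end{example}

\begin{rem}[Relation to earlier work]
The overall plan is that of Krylov, and passing to the limit through Riemann
sums is Skorokhod's idea. The second moment computation in Lemma \ref{paths}
is the classical Fourier approach to local times \cite{GeH80}. The dyadic
telescoping in Lemma \ref{krylov} is Young's argument \cite{You36}. The closest
results to that lemma are \cite[Theorem 1.6]{CG16} and \cite[Section 3]{RT22},
which show that an occupation measure keeps part of its regularity under
perturbations that are H\"older continuous or of finite higher order variation.
Bounds in terms of the variation of the perturbation are used for singular
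drifts in \cite{BLM23}. Closing the a priori bound by a sublinear inequality
is taken from \cite[Lemma 2.5]{BH23}. What we add is to apply the telescoping
to the deterministic function $t\mapsto\E e^{i\xi\cdot Z_t}$, whose
$2$-variation is controlled by the It\^o isometry alone. This replaces the
H\"older estimates of \cite{BH23}, which are responsible for the exponent
$4/3$ and which we neither use nor reprove.
\end{rem}

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms. Elements of
$L^p$ are Borel functions $\R^d\to\mathbb{M}^{d\times n}$, and $q'$ is the
exponent conjugate to $q$. The space $\C_d=C([0,T],\R^d)$ carries the supremum
norm $\norm{\cdot}_\infty$, and
$\osc_\delta(z)=\sup_{|t-s|\le\delta}|z_t-z_s|$. The dyadic points of $[0,T]$
are $t^l_j=jT2^{-l}$. The process $w^H$ has continuous paths, and otherwise we
use only that
\begin{equation}\label{char}
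\E^He^{i\xi\cdot(w^H_t-w^H_s)}=e^{-|\xi|^2|t-s|^{2H}/2}.
\end{equation}
The textbook facts (A1)--(A3) are stated in the Appendix.

\section{Tightness}

We first specify the good paths. For $w\in\C_d$ and $\xi\in\R^d$ put
\[
\Phi^l_j(\xi)=\int_{t^l_j}^{t^l_{j+1}}e^{-i\xi\cdot w_t}\,dt,\qquad
S_l(\xi)=\Big(\sum_{j=0}^{2^l-1}|\Phi^l_j(\xi)|^2\Big)^{1/2},
\]
and
\[
N_T(w)=\Big\|(1+|\xi|)\sum_{l\ge0}S_l(\xi)\Big\|_{L^r(\R^d,d\xi)} .
\]
Each $S_l$ is continuous in $(w,\xi)$, so $N_T:\C_d\to[0,\infty]$ is Borel.

\begin{lemma}[Good paths]\label{paths}
Under \eqref{new}, $N_T(w^H)<\infty$ almost surely, for each $T>0$.
\end{lemma}

\begin{proof}
Let $h=T2^{-l}$ and $c_H=\int_\R e^{-|u|^{2H}/2}\,du$. By \eqref{char},
\[
\E^H|\Phi^l_j(\xi)|^2=\int_0^h\!\!\int_0^he^{-|\xi|^2|t-s|^{2H}/2}\,ds\,dt
\le h\min\{h,\,c_H|\xi|^{-1/H}\}.
\]
By \eqref{new} we can choose $\rho$ with $1+d/r<\rho<1/(2H)$. Sum over $j$ and
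use $\min\{a,b\}\le a^{1-\theta}b^\theta$ with $\theta=2H\rho\in(0,1)$. With
$C=C(H,T)$, this gives
\[
\E^HS_l(\xi)^2\le C\min\{2^{-l},(1+|\xi|)^{-1/H}\}
\le C\,2^{-l(1-\theta)}(1+|\xi|)^{-2\rho}.
\]
Hence the norm of $\sum_lS_l(\xi)$ in $L^2(\Omega^H)$ is at most a constant
times $(1+|\xi|)^{-\rho}$. As $r\le2$ and $(\rho-1)r>d$, Tonelli's theorem
yields
\[
\E^HN_T(w^H)^r\le C'\int_{\R^d}(1+|\xi|)^{-(\rho-1)r}\,d\xi<\infty .\qedhere
\]
\end{proof}

We define $\Gamma=\bigcap_{T\in\mathbb{N}}\{N_T(w^H)<\infty\}$. Solutions can
be restricted to shorter intervals, so it suffices to treat integer $T$. From
now on $T$ and a deterministic path $w\in\C_d$ with $N_T(w)<\infty$ are fixed,
and $\kappa:=T+N_T(w)$.

For a continuous $\R^d$-valued process $Z$, define $V(Z)\in[0,\infty]$ by
\[
V(Z)^2=\sup\sum_j\E|Z_{v_j}-Z_{u_j}|^2,
\]
where the supremum is over finite families of non-overlapping deterministic
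intervals $[u_j,v_j]\subset[0,T]$. If $Z$ is a square integrable martingale,
its increments are orthogonal and $V(Z)^2=\E|Z_T-Z_0|^2$.

\begin{lemma}[Krylov estimate]\label{krylov}
For every continuous process $Z$ with $V(Z)<\infty$ and every $g\in L^p$,
\[
\E\int_0^T|g(Z_t-w_t)|^2\,dt\le\kappa\,(1+V(Z))\,\norm{g}_{L^p}^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu(A)=\E\int_0^T1_A(Z_t-w_t)\,dt$ for Borel sets $A\subset\R^d$. Fix
$\xi$ and put $\varphi(t)=\E e^{i\xi\cdot Z_t}$. Since $w$ is deterministic and
$\varphi$ is continuous,
\[
\hat\mu(\xi)=\int_0^T\varphi(t)\,e^{-i\xi\cdot w_t}\,dt=\lim_{l\to\infty}A_l,
\qquad A_l:=\sum_{j=0}^{2^l-1}\varphi(t^l_j)\,\Phi^l_j(\xi).
\]
We have $|A_0|\le S_0(\xi)$ and, for $l\ge1$,
\[
A_l-A_{l-1}=\sum_{j\text{ odd}}
\big(\varphi(t^l_j)-\varphi(t^l_{j-1})\big)\,\Phi^l_j(\xi).
\]
As $|\varphi(t)-\varphi(s)|^2\le|\xi|^2\,\E|Z_t-Z_s|^2$, the Cauchy--Schwarz
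inequality gives $|A_l-A_{l-1}|\le|\xi|\,V(Z)\,S_l(\xi)$. Summing over $l$,
\[
|\hat\mu(\xi)|\le(1+V(Z))\,(1+|\xi|)\sum_{l\ge0}S_l(\xi).
\]
By the Hausdorff--Young inequality (A1), $\mu$ has a density $f$ with
$\norm{f}_{L^{r'}}\le(1+V(Z))N_T(w)$. Also $\norm{f}_{L^1}=T$. Since
$1\le(p/2)'\le r'$, interpolation gives
$\norm{f}_{L^{(p/2)'}}\le\kappa(1+V(Z))$. The claim is now H\"older's
inequality for $\int|g|^2f\,dx$.
\end{proof}

Fix $x_0$ and $\sigma\in L^p$, and choose $\sigma_k\in C_c^\infty$ with
$\sigma_k\to\sigma$ in $L^p$. Let $B$ be a Brownian motion. The map
$(t,x)\mapsto\sigma_k(x-w_t)$ is bounded, continuous, and Lipschitz in $x$
uniformly in $t$. Hence there is a strong solution of
\[
X^k_t=x_0+\int_0^t\sigma_k(X^k_s-w_s)\,dB_s ,
\]
and it is a square integrable martingale.

\begin{cor}[A priori bound]\label{apriori}
For all $k$, we have
$V(X^k)\le R:=1+\kappa\sup_m\norm{\sigma_m}_{L^p}^2$.
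\end{cor}

\begin{proof}
The number $v=V(X^k)$ is finite. The It\^o isometry and Lemma \ref{krylov} give
\[
v^2=\E\int_0^T|\sigma_k(X^k_s-w_s)|^2\,ds\le(R-1)(1+v),
\]
which forces $v\le R$.
\end{proof}

With $K=\sqrt{\kappa(1+R)}$, Lemma \ref{krylov} shows that
\begin{equation}\label{K}
\norm{g(Z-w)}_{L^2(\Omega\times[0,T])}\le K\norm{g}_{L^p}
\qquad\text{whenever }V(Z)\le R .
\end{equation}
If such a $Z$ is adapted, $g(Z-w)$ is therefore an admissible It\^o integrand
for every $g\in L^p$.

\begin{lemma}[Riemann sums]\label{riemann}
For each $m\ge1$ there are a continuous map $J^m:\C_d\times\C_n\to\C_d$ and a
constant $c_m$ with the following properties.
\begin{enumerate}
\item[(a)] $\osc_\delta(J^m(z,b))\le c_m\osc_\delta(b)$ for all $z$, $b$ and
$\delta$.
\item[(b)] On any filtered probability space, if $W$ is a Brownian motion, $Z$
is continuous and adapted with $V(Z)\le R$, and $g\in L^p$, then
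\[
\Big\|\int_0^\cdot g(Z_s-w_s)\,dW_s-J^m(Z,W)\Big\|_{L^2(\Omega;\C_d)}
\le2K\norm{g-\sigma_m}_{L^p}+\frac1m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_m$ be the Lipschitz constant of $\sigma_m$. Choose $l$ so large that
$h=T2^{-l}$ satisfies
\begin{equation}\label{mesh}
2L_m\big(R\sqrt h+\sqrt T\osc_h(w)\big)\le\frac1m .
\end{equation}
Write $t_j=t^l_j$ and define
\[
J^m(z,b)_t=\sum_{j=0}^{2^l-1}\sigma_m(z_{t_j}-w_{t_j})\,
(b_{t\wedge t_{j+1}}-b_{t\wedge t_j}).
\]
This map is continuous and satisfies (a) with $c_m=2^l\sup|\sigma_m|$.

For (b), put $Y=Z-w$ and let $\underline s$ be the last grid point not
exceeding $s$. Then $J^m(Z,W)=\int_0^\cdot\sigma_m(Y_{\underline s})\,dW_s$.
By (A2), the left-hand side in (b) is at most
\[
2\norm{(g-\sigma_m)(Y_s)}_{L^2(\Omega\times[0,T])}
+2L_m\norm{Y_s-Y_{\underline s}}_{L^2(\Omega\times[0,T])}.
\]
The first term is at most $2K\norm{g-\sigma_m}_{L^p}$ by \eqref{K}. The second
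is at most $1/m$ by \eqref{mesh}, because
$|w_s-w_{\underline s}|\le\osc_h(w)$ and
\[
\int_0^T\E|Z_s-Z_{\underline s}|^2\,ds
=\int_0^h\sum_j\E|Z_{t_j+u}-Z_{t_j}|^2\,du\le hR^2 .\qedhere
\]
\end{proof}

Set $\eta_m=2K\norm{\sigma-\sigma_m}_{L^p}+1/m$, so that $\eta_m\to0$. Part (b)
with $Z=X^k$ and $g=\sigma_k$ gives
\begin{equation}\label{approx}
\limsup_{k\to\infty}\E\norm{X^k-x_0-J^m(X^k,B)}_\infty^2\le\eta_m^2
\qquad\text{for every }m.
\end{equation}

\begin{cor}[Tightness]\label{tight}
The laws of $(X^k,B)$ are tight on $\C_d\times\C_n$.
\end{cor}

\begin{proof}
By \eqref{approx} and Lemma \ref{riemann}(a),
\[
\limsup_{k\to\infty}\E\osc_\delta(X^k)\le2\eta_m+c_m\,\E\osc_\delta(B).
\]
The right-hand side tends to zero as $\delta\to0$ and then $m\to\infty$. Since
$X^k_0=x_0$, (A3) shows that the laws of $X^k$ are tight. The law of $B$ does
not depend on $k$.
\end{proof}

\section{Identification of the limit}

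By Prokhorov's theorem, the laws of $(X^k,B)$ converge weakly along a
subsequence to a probability measure $\bar{\mathbb{P}}$ on
$\bar\Omega=\C_d\times\C_n$. Let $(\bar X,\bar B)$ be the coordinate process and
$(\bar{\mathcal{F}}_t)$ the usual augmentation of its natural filtration. For
every continuous $F:\bar\Omega\to[0,\infty)$, weak convergence and truncation
give
\begin{equation}\label{fatou}
\bar\E F(\bar X,\bar B)\le\limsup_{k\to\infty}\E F(X^k,B).
\end{equation}

\begin{lemma}\label{limit}
We have $V(\bar X)\le R$, and $\bar B$ is an
$(\bar{\mathcal{F}}_t)$-Brownian motion.
\end{lemma}

\begin{proof}
For the first claim, combine Corollary \ref{apriori} with \eqref{fatou} for
$F(z,b)=\sum_j|z_{v_j}-z_{u_j}|^2$. For the second, note that $\bar B$ has the
law of $B$. For $s<t$, the increment $B_t-B_s$ is independent of
$(X^k,B)|_{[0,s]}$, and independence is preserved under joint convergence in
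law. So $\bar B_t-\bar B_s$ is independent of $(\bar X,\bar B)|_{[0,s]}$.
Applying this with $s+\varepsilon$ in place of $s$ and letting
$\varepsilon\downarrow0$ gives independence of $\bar{\mathcal{F}}_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{limit} and \eqref{K}, the integrand $\sigma(\bar X-w)$ is square
integrable and the It\^o integral
$M=\int_0^\cdot\sigma(\bar X_s-w_s)\,d\bar B_s$ is defined. Lemma
\ref{riemann}(b) with $g=\sigma$ gives
\[
\bar\E\norm{M-J^m(\bar X,\bar B)}_\infty^2\le\eta_m^2 .
\]
The function $F(z,b)=\norm{z-x_0-J^m(z,b)}_\infty^2$ is continuous, so
\eqref{approx} and \eqref{fatou} give
\[
\bar\E\norm{\bar X-x_0-J^m(\bar X,\bar B)}_\infty^2\le\eta_m^2 .
\]
Thus $\bar\E\norm{\bar X-x_0-M}_\infty^2\le4\eta_m^2$ for every $m$, and
$\bar X=x_0+M$ almost surely.
\end{proof}

\begin{rem}\label{same integral}
In \cite{BH23} the integral in \eqref{main} is defined as the limit of
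$\int_0^\cdot\sigma_\epsilon(\bar X_s-w_s)\,d\bar B_s$ for cut-off
mollifications $\sigma_\epsilon$ of $\sigma$. By (A2) and \eqref{K}, these
integrals differ from $M$ by at most $2K\norm{\sigma_\epsilon-\sigma}_{L^p}$ in
$L^2(\bar\Omega;\C_d)$. So our solution satisfies the equation in that sense
too. By \eqref{K}, $M$ is also unchanged when $\sigma$ is modified on a
Lebesgue null set.
\end{rem}

\section{Appendix}

We state the standard facts referred to above.

\subsection*{(A1) The Hausdorff--Young inequality}
Let $\mu$ be a finite Borel measure on $\R^d$ and
$\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$. If $\hat\mu\in L^r(\R^d)$ with
$1\le r\le2$, then $\mu$ has a density $f$ with
$\norm{f}_{L^{r'}}\le\norm{\hat\mu}_{L^r}$. Indeed, the inverse Fourier
transform maps $L^r$ to $L^{r'}$ with norm at most $(2\pi)^{-d/r}$
\cite[Section 2.2]{Gra14}, and a tempered distribution is determined by its
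Fourier transform.

\subsection*{(A2) Doob's inequality and the It\^o isometry}
If $W$ is a Brownian motion and $G\in L^2(\Omega\times[0,T])$ is progressively
measurable and matrix valued, then \cite[Chapters II and IV]{RY99}
\[
\E\sup_{t\le T}\Big|\int_0^tG_s\,dW_s\Big|^2
\le4\,\E\Big|\int_0^TG_s\,dW_s\Big|^2=4\,\E\int_0^T|G_s|^2\,ds .
\]

\subsection*{(A3) A tightness criterion}
Continuous processes $X^k$ with a common deterministic initial value have
tight laws on $\C_d$ if
$\lim_{\delta\to0}\limsup_{k\to\infty}\E\osc_\delta(X^k)=0$. This is
\cite[Theorem 7.3]{Bil99} together with Markov's inequality.

\end{document}
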